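\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}_0}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Unique Sums and Repeated Sums]%
  {Unique Sums, Repeated Sums \\ and a Problem of Erd\H os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that if $N$ is sufficiently large, then for every set $A$ of
non-negative integers, more than $\frac1{18}\sqrt N$ integers in $[1,N]$ fail
to have exactly one representation as a sum of two elements of $A$. This is
sharp up to the constant, and it answers two questions of Erd\H os. We also
show that the integers with \emph{several} representations already give a
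bound of this order: if the counting function of $A$ is at least
$\alpha\sqrt x$ for all large $x$, as happens for every asymptotic basis of
order two, then for all large $N$ there are at least $c(\alpha)\sqrt N$ such
integers up to $N$.

The second result rests on a structure theorem valid in any abelian group. If
only $o(|A|)$ sums of a finite set $A$ are repeated, then, once $o(|A|)$
elements are discarded, almost all pairs have a difference which occurs at
most twice.
\end{abstract}

\maketitle

\section{Unique and Repeated Sums: The Main Results.}\label{s:intro}

Let $A$ be a subset of the set $\N$ of non-negative integers. We write
$A(x):=|A\cap[0,x]|$ and
  $$ r_A(n) := |\{(a,b)\in A\times A\colon a\le b,\ a+b=n\}|. $$
The integer $n$ is a \emph{unique sum} of $A$ if $r_A(n)=1$, and a
\emph{repeated sum} if $r_A(n)\ge2$. We study the two counting functions
\begin{align*}
  E_A(N) &:= |\{n\in[1,N]\colon r_A(n)\ne1\}|, \\
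  M_A(N) &:= |\{n\in[1,N]\colon r_A(n)\ge2\}|.
\end{align*}
Their difference is the number of integers in $[1,N]$ missing from the sumset
$A+A$.

Dirac \cite{D} showed that $r_A$ is not eventually constant when $A$ is
infinite, so $E_A(N)$ always tends to infinity. It can do so rather slowly.
Erd\H os and Freud \cite{EF} observed that for each $N$ there is a set with
$E_A(N)\le(2^{3/2}+o(1))\sqrt N$. Indeed, if $A$ consists of the integers in
$[0,q]$ and all multiples of $q$, then every $n>2q$ not divisible by $q$ is a
unique sum, and one takes $q=\lceil\sqrt{N/2}\,\rceil$. Erd\H os (see
\cite{E}, and Problem~14 in \cite{B}) asked the following.
\begin{itemize}
\item[(i)] Is it true that $E_A(N)\gg_\varepsilon N^{1/2-\varepsilon}$ for
    every set $A$, every $\varepsilon>0$, and all large $N$?
\item[(ii)] Can one have $E_A(N)=o(\sqrt N)$?
\end{itemize}
As recorded in \cite{B}, he attributed to himself, S\'ark\"ozy, and
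Szemer\'edi a set with $E_A(N)\ll_\varepsilon N^{1/2+\varepsilon}$ for all
$N$, along with a lower bound of the form $N^{1/3-\varepsilon}$ for
infinitely many $N$. We know of no stronger lower bound in the literature.
Our first result answers (i) in the affirmative and (ii) in the negative.

\begin{theorem}\label{t:unique}
There is an absolute constant $N_0$ such that, for every integer $N\ge N_0$
and every set $A\subseteq\N$, we have
  $$ E_A(N) > \frac1{18}\,\sqrt N. $$
\end{theorem}

Since $A$ may depend on $N$, this also determines the order of magnitude in
the finite problem of Erd\H os and Freud.

The proof of Theorem~\ref{t:unique} uses an exact identity, and it needs both
the missing and the repeated sums to be very rare. Our second result, proved
by a different method, disregards the missing sums altogether. It requires
only that $A$ be about as dense as a basis has to be.

\begin{theorem}\label{t:repeated}
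Let $0<\alpha\le1$, and suppose that $A\subseteq\N$ satisfies
$A(x)\ge\alpha\sqrt x$ for all sufficiently large $x$. Then, for all
sufficiently large $N$, we have
  $$ M_A(N) \ge e^{-150/\alpha^2}\sqrt N. $$
\end{theorem}

The sumset $A+A$ has at most $A(x)(A(x)+1)/2$ elements in $[0,x]$. Hence
Theorem~\ref{t:repeated} applies, with a suitable $\alpha$, whenever $A+A$
has positive lower density, and it applies with $\alpha=1$ to every
asymptotic basis of order two.

In neither theorem can $\sqrt N$ be replaced by a function of larger order,
even for one fixed basis. To see this, we iterate the construction of Erd\H os
and Freud.

\begin{example}\label{x:sharp}
There is a set $A$ with $A+A=\N$ and
  $$ \liminf_{N\to\infty} E_A(N)/\sqrt N \le 2^{3/2}. $$
Start with $N_1:=1$ and $A\cap[0,1]:=\{0,1\}$. Suppose that
$F:=A\cap[0,N_i]$ has been defined and that $[0,N_i]\subseteq F+F$. Put
$q:=(i+2)N_i$ and
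  $$ U := F\cup[N_i+1,q-1]\cup\{q+h\colon h\in[0,N_i]\setminus F\}, $$
so that $U$ is a complete residue system modulo $q$, contained in $[0,q+N_i]$
and containing $0$. Let $N_{i+1}:=2q^2$ and
  $$ A\cap[0,N_{i+1}] := U\cup\{q,2q,\dotsc,2q^2\}. $$
Every $n$ with $N_i<n\le N_{i+1}$ is the sum of an element of $U$ and a
non-negative multiple of $q$. If $n>2q+2N_i$ and $q\nmid n$, then it has no
other representation. Therefore
$E_A(N_{i+1})\le4q+2N_i=(2^{3/2}+o(1))\sqrt{N_{i+1}}$.
\end{example}

Erd\H os and Freud suggested that their constant $2^{3/2}$ may be optimal. We
do not decide this, nor do we decide whether a single set can have
$E_A(N)=O(\sqrt N)$ for all $N$.

\section{The Sidon Set Viewpoint.}\label{s:sidon}

A \emph{Sidon set} is a set without repeated sums. By a theorem of Erd\H os
(see \cite{St} or \cite[Chapter~II]{HR}), every infinite Sidon set satisfies
\begin{equation}\label{e:erdos}
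  \liminf_{x\to\infty} A(x)\sqrt{\frac{\log x}{x}} < \infty.
\end{equation}
Theorem~\ref{t:repeated} says that a set must still be thin from time to time
if it is allowed $o(\sqrt N)$ repeated sums up to $N$, however many
representations each of them has. We prove this in the following finite form.

\begin{theorem}\label{t:finite}
Let $0<\alpha\le1$, and let $J$ and $N$ be integers with
$J\ge e^{96/\alpha^2}$ and $N\ge48J^2$. If $A\subseteq\N$ satisfies
$A(x)\ge\alpha\sqrt x$ whenever $N/(4J)\le x\le N/2$, then
  $$ M_A(N) \ge \frac{\alpha}{32J^{3/2}}\,\sqrt N. $$
\end{theorem}

Theorem~\ref{t:repeated} follows on taking
$J=\lceil e^{96/\alpha^2}\rceil$. Indeed, $\alpha\ge e^{-1/\alpha^2}$ and
$32\cdot2^{3/2}<e^5$, so that for this $J$
\begin{equation}\label{e:const}
  \frac{\alpha}{32J^{3/2}} \ge e^{-150/\alpha^2}.
\end{equation}

Another consequence is that, in the problem of Erd\H os and Freud, one cannot
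avoid repeated sums even by giving up a small positive proportion of the
integers.

\begin{corollary}\label{c:almostbasis}
Let $c:=e^{-150}$. If $N$ is sufficiently large and $A\subseteq\N$ is such
that $A+A$ misses at most $cN$ integers in $[1,N]$, then $M_A(N)\ge c\sqrt N$.
\end{corollary}

\begin{proof}
Let $J:=\lceil e^{96}\rceil$. If $N/(4J)\le x\le N/2$, then $cN\le x/4$,
whence $A(x)(A(x)+1)/2\ge\frac34x-1$. For large $N$ this gives
$A(x)\ge\sqrt x$, and we apply Theorem~\ref{t:finite} and \eqref{e:const}
with $\alpha=1$.
\end{proof}

Letting $J$ grow with $N$, we obtain \eqref{e:erdos} under a much weaker
assumption than the Sidon property.

\begin{corollary}\label{c:liminf}
Let $0<\varepsilon\le1/2$. If $A\subseteq\N$ satisfies
$M_A(N)\le N^{1/2-\varepsilon}$ for infinitely many $N$, then
  $$ \liminf_{x\to\infty} A(x)\sqrt{\frac{\log x}{x}}
                                        \le \frac{14}{\sqrt\varepsilon}. $$
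\end{corollary}

\begin{proof}
For a large $N$ as in the hypothesis, put
$J:=\lfloor N^{\varepsilon/2}\rfloor$ and $\alpha:=\sqrt{96/\log J}$. Then
$\alpha\le1$ and $N\ge48J^2$, while the conclusion of Theorem~\ref{t:finite}
fails. Hence there is $x\in[N/(4J),N/2]$ with
  $$ A(x)^2 < \frac{96x}{\log J}
                        \le \frac{(192+o(1))\,x}{\varepsilon\log x}. $$
This $x$ tends to infinity with $N$, and $192<14^2$.
\end{proof}

Example~\ref{x:sharp} shows that \eqref{e:erdos} can fail if one assumes only
that $M_A(N)\le3\sqrt N$ for infinitely many $N$. Thus $1/2$ is the critical
exponent here too.

\section{The Repeated Sum Graph and the Structure Theorem.}\label{s:graph}

In this section we state the structure theorem and derive
Theorem~\ref{t:finite} from it. The structure theorem itself is proved in
Section~\ref{s:reflect}. Section~\ref{s:triples} contains the proof of
Theorem~\ref{t:unique}, which uses only Lemma~\ref{l:size} from the earlier
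sections.

Let $A$ be a finite subset of an abelian group, and let $S(A)$ be the set of
its repeated sums. As before, representations differing only in the order of
the summands are identified. The \emph{repeated sum graph} of $A$ has vertex
set $A$, with $a$ adjacent to $b$ when $a+b\in S(A)$. Loops are allowed, and
  $$ \deg(a) := |\{b\in A\colon a+b\in S(A)\}|. $$
Apart from the loops, this is the complement of the unique representation
graph, studied in binary spaces by Grynkiewicz and Lev \cite{GL}.

For a finite set $B$ and a group element $d$, let $\delta_B(d)$ be the number
of pairs $(b,b')\in B\times B$ with $b-b'=d$. For real $y$ we write
$y^+:=\max\{y,0\}$.

In a Sidon set every non-zero difference occurs at most once. One repeated
sum is enough to destroy this property almost completely: if $A=s-A$, then
$a-b=(s-b)-(s-a)$ for all $a,b\in A$. It turns out that $o(|A|)$ repeated
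sums can do essentially no more than a single one.

\begin{theorem}\label{t:structure}
Let $A$ be a finite subset of an abelian group, and let $0<\theta\le1/4$.
There is a subset $B\subseteq A$ with $|A\setminus B|\le|S(A)|/\theta$ such
that
  $$ \sum_{d\ne0} \delta_B(d)\big(\delta_B(d)-2\big)^+ \le 2\theta|A|^2. $$
\end{theorem}

\begin{remark}
The theorem has content when $|S(A)|$ is small compared with $|A|$. This is
the right range: an arithmetic progression of integers has $|S(A)|<2|A|$, and
its typical difference occurs $\gg|A|$ times.
\end{remark}

Only differences with $\delta_B(d)\ge3$ contribute to the sum in
Theorem~\ref{t:structure}. Consequently, the set $B$ also satisfies
\begin{equation}\label{e:excess}
  \sum_{d\ne0} \big(\delta_B(d)-2\big)^+ \le \frac23\,\theta|A|^2.
\end{equation}

To apply this estimate we need a rough bound for the size of the set.

\begin{lemma}\label{l:size}
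For every $A\subseteq\N$ and every integer $N\ge1$, we have
  $$ A(N/2) \le M_A(N)+\sqrt{2N+2}. $$
\end{lemma}

\begin{proof}
Let $k:=A(N/2)$. Each of the $k^2$ ordered pairs of elements of
$A\cap[0,N/2]$ has its sum in $[0,N]$. A repeated sum comes from at most $k$
of these pairs, and any other integer from at most two. Thus
$k(k-M_A(N))\le2N+2$, which implies the assertion.
\end{proof}

The weighted count over short intervals in the next proof is the one Erd\H os
used for \eqref{e:erdos}. Theorem~\ref{t:structure} takes the place of the
Sidon property.

\begin{proof}[Deduction of Theorem~\ref{t:finite} from
                                                 Theorem~\ref{t:structure}]
Suppose that $M_A(N)<\alpha\sqrt N/(32J^{3/2})$. Let $A':=A\cap[0,N/2]$ and
$k:=|A'|$, so that $|S(A')|\le M_A(N)$. Put
  $$ L := \Big\lfloor\frac N{2J}\Big\rfloor
                        \quad\text{and}\quad \theta := \frac{L}{2N}. $$
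Then $L\ge N/(4J)$ and $1/(8J)\le\theta\le1/4$. Lemma~\ref{l:size} and the
assumption $N\ge48J^2$ give
\begin{equation}\label{e:k}
  k \le \sqrt{3N} \le L.
\end{equation}

Let $B\subseteq A'$ be the set provided by Theorem~\ref{t:structure}. We have
\begin{equation}\label{e:deleted}
  |A'\setminus B| \le 8J\,M_A(N) < \frac{\alpha\sqrt N}{4\sqrt J}
                                               \le \frac\alpha2\,\sqrt L.
\end{equation}
Define $I_1:=[0,L]$ and $I_j:=[(j-1)L+1,jL]$ for $2\le j\le J$, and write
$\beta_j:=|B\cap I_j|$. Two elements of the same interval differ by at most
$L$. Hence, by \eqref{e:excess} and \eqref{e:k},
\begin{equation}\label{e:upper}
  \sum_{j=1}^J \beta_j^2 \le |B|+\sum_{0<|d|\le L}\delta_B(d)
                           \le k+4L+\frac23\,\theta k^2 \le 6L.
\end{equation}

On the other hand, for $1\le j\le J$ we have $N/(4J)\le jL\le N/2$. The
hypothesis and \eqref{e:deleted} therefore yield
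  $$ \beta_1+\dotsb+\beta_j \ge \alpha\sqrt{jL}-\frac\alpha2\,\sqrt L
                                          \ge \frac\alpha2\,\sqrt{jL}. $$
Let $h:=\sum_{j=1}^J1/j$. As the weights $1/\sqrt j$ decrease, partial
summation gives
  $$ \sum_{j=1}^J\frac{\beta_j}{\sqrt j}
      \ge \frac\alpha2\,\sqrt L\,\sum_{j=1}^J\frac{\sqrt j-\sqrt{j-1}}{\sqrt j}
      \ge \frac\alpha4\,h\sqrt L. $$
By the Cauchy--Schwarz inequality, and since $h>\log J\ge96/\alpha^2$, we get
  $$ \sum_{j=1}^J\beta_j^2 \ge \frac{\alpha^2}{16}\,hL > 6L, $$
contradicting \eqref{e:upper}.
\end{proof}

We record one more application. Erd\H os and Freud \cite{EF} found subsets of
$[1,n]$ with $(2/\sqrt3+o(1))\sqrt n$ elements and just one repeated sum.
Combining Theorem~\ref{t:structure} with the argument of Erd\H os and Tur\'an
\cite{ET} limits what can be gained by allowing many more.

\begin{corollary}
If the sets $A\subseteq[1,n]$ satisfy $|S(A)|=o(\sqrt n)$ as $n\to\infty$,
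then $|A|\le(\sqrt2+o(1))\sqrt n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:size} we have $|A|=O(\sqrt n)$. Apply
Theorem~\ref{t:structure} with $\theta:=(|S(A)|+1)^{1/2}n^{-1/4}$, which tends
to $0$. The resulting set satisfies $|B|=|A|-o(\sqrt n)$. Let
$L:=\lceil n\sqrt\theta\,\rceil$, so that $L=o(n)$, while $|A|$ and
$\theta|A|^2$ are both $o(L)$. Summing over all intervals $I$ of $L$
consecutive integers which meet $[1,n]$, and using \eqref{e:excess}, we obtain
\begin{align*}
  \frac{L^2|B|^2}{n+L} \le \sum_I|B\cap I|^2
    &= \sum_{|d|<L}(L-|d|)\,\delta_B(d) \\
    &\le L|B|+2L^2+L\theta|A|^2 = (2+o(1))L^2.
\end{align*}
The assertion follows.
\end{proof}

\section{Using Reflections: Proof of the Structure Theorem.}
  \label{s:reflect}

Throughout this section $A$ is a finite subset of an abelian group, $k:=|A|$,
and $S:=S(A)$. For $s\in S$ we put
  $$ V_s := A\cap(s-A). $$
This set is invariant under the reflection $c\mapsto s-c$, and $\deg(a)$ is
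the number of those $s\in S$ with $a\in V_s$.

The main point is that overlaps between the sets $V_s$ create further edges
of the repeated sum graph.

\begin{proposition}\label{p:overlap}
Let $b\in A$, and let $T\subseteq S$ be such that $b\in V_s$ for all
$s\in T$. For $s\in T$ write $W_s:=V_s\setminus\{b,s-b\}$, and for $c\in A$
let $\lambda(c)$ be the number of those $s\in T$ with $c\in W_s$. Then
  $$ \sum_{c\in A}\big(\lambda(c)-1\big)^+ \le \sum_{s\in T}\deg(s-b). $$
\end{proposition}

\begin{proof}
For $c\in A$, let $e(c)$ be the number of those $s\in T$ for which $s-b$ is
adjacent to $c$. The right-hand side of the inequality to be proved equals
$\sum_{c\in A}e(c)$.

Suppose that $t\in T$ and $c\in W_t$, and put $c^*:=t-c$. Then $c^*\in W_t$;
in particular, $c^*\ne b$. For each $s\in T\setminus\{t\}$ with $c^*\in W_s$
we have
  $$ (s-b)+c = (s-c^*)+(t-b), $$
where all four summands lie in $A$. The two representations are different,
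since $s-b$ equals neither $s-c^*$ nor $t-b$. Thus $s-b$ is adjacent to $c$,
and we conclude that
\begin{equation}\label{e:reflect}
  e(c) \ge \lambda(t-c)-1 \qquad (t\in T,\ c\in W_t).
\end{equation}

Let $W:=\bigcup_{t\in T}W_t$. For every $c\in W$ we average \eqref{e:reflect}
over the $\lambda(c)$ admissible values of $t$. Summing over $c$ then gives
  $$ \sum_{c\in A}e(c)
      \ge \sum_{t\in T}\sum_{c\in W_t}\frac{\lambda(t-c)-1}{\lambda(c)}
      = \sum_{t\in T}\sum_{c\in W_t}\frac{\lambda(t-c)}{\lambda(c)}-|W|. $$
For fixed $t$, the involution $c\mapsto t-c$ of $W_t$ replaces the ratio
$\lambda(t-c)/\lambda(c)$ by its reciprocal. As $y+1/y\ge2$ for $y>0$, the
last inner sum is at least $|W_t|$. Hence
  $$ \sum_{c\in A}e(c) \ge \sum_{t\in T}|W_t|-|W|
                               = \sum_{c\in W}\big(\lambda(c)-1\big), $$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
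Let every $s\in S$ distribute a unit of weight equally among the elements of
$V_s$. The weight received by $a\in A$ is
  $$ w(a) := \sum_{s\in S\colon a\in V_s}\frac1{|V_s|}. $$
We define $B:=\{a\in A\colon w(a)\le\theta\}$. Since the weights add up to
$|S|$, we have $|A\setminus B|\le|S|/\theta$.

For $a\in B$, the trivial estimate $|V_s|\le k$ and the Cauchy--Schwarz
inequality give, respectively,
\begin{equation}\label{e:deg}
  \deg(a)\le\theta k \quad\text{and}\quad
          \deg(a)^2 \le \theta\sum_{s\in S\colon a\in V_s}|V_s|.
\end{equation}

For each $b\in A$ we apply Proposition~\ref{p:overlap} with the set
$T_b:=\{s\in S\colon s-b\in B\}$, and we denote the corresponding function
$\lambda$ by $\lambda_b$. Put
  $$ H := \sum_{b,c\in A}\big(\lambda_b(c)-1\big)^+ \quad\text{and}\quad
                Q := \sum_{a\in B}\ \sum_{s\in S\colon a\in V_s}|V_s|. $$
The substitution $a=s-b$ is a bijection between the pairs $(b,s)$ with
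$b\in A$, $s\in T_b$, and the pairs $(a,s)$ with $s\in S$, $a\in B\cap V_s$.
Therefore the proposition and \eqref{e:deg} yield
\begin{equation}\label{e:HQ}
  H \le \sum_{b\in A}\sum_{s\in T_b}\deg(s-b)
                              = \sum_{a\in B}\deg(a)^2 \le \theta Q.
\end{equation}
In the opposite direction, the same bijection and \eqref{e:deg} give
\begin{align*}
  Q = \sum_{b\in A}\sum_{s\in T_b}|V_s|
    &\le \sum_{b,c\in A}\lambda_b(c)+2\sum_{a\in B}\deg(a) \\
    &\le H+k^2+2\theta k^2 \le H+\frac32\,k^2.
\end{align*}
Substituting this into \eqref{e:HQ} and recalling that $\theta\le1/4$, we get
\begin{equation}\label{e:H}
  H \le \frac{3\theta}{2(1-\theta)}\,k^2 \le 2\theta k^2.
\end{equation}

It remains to pass to differences. Let $b,c\in B$ be distinct. Besides
$(c,b)$, there are $\delta_B(c-b)-1$ pairs $(a,a')\in B\times B$ with
$a-a'=c-b$. For each of them we have $a+b=c+a'$ and $c\notin\{a,b\}$. Thus
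$s:=a+b$ lies in $T_b$, and $c\in V_s\setminus\{b,s-b\}$. Distinct pairs give
distinct sums $s$, whence $\lambda_b(c)\ge\delta_B(c-b)-1$. Consequently,
  $$ \sum_{d\ne0}\delta_B(d)\big(\delta_B(d)-2\big)^+
       = \sum_{\substack{b,c\in B\\ b\ne c}}\big(\delta_B(c-b)-2\big)^+
       \le H, $$
and the theorem follows from \eqref{e:H}.
\end{proof}

\section{Using Sums of Three Elements: The Explicit Constant.}
  \label{s:triples}

Corollary~\ref{c:almostbasis} already gives Theorem~\ref{t:unique} with
$e^{-150}$ in place of $1/18$. In this section we obtain the constant
claimed. We assume that $N$ is large and that
\begin{equation}\label{e:assume}
  E_A(N) \le \frac1{18}\,\sqrt N,
\end{equation}
and derive a contradiction. All error terms below are uniform in $A$.

Let $X:=\lfloor N/2\rfloor$, $k:=A(X)$, and
$Z:=\{m\in[0,N]\colon r_A(m)\ne1\}$. By \eqref{e:assume} and
Lemma~\ref{l:size},
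\begin{equation}\label{e:Zk}
  |Z| \le \frac1{18}\,\sqrt N+1 \quad\text{and}\quad
                        k \le \Big(\sqrt2+\frac1{18}\Big)\sqrt N+1.
\end{equation}
We call an integer $n\in[0,X]$ \emph{regular} if $n\notin A+Z$. Equivalently,
$n-a$ is a unique sum for every $a\in A$ with $a\le n$. At most $k|Z|$
integers in $[0,X]$ are not regular. Furthermore, we write
  $$ D(n) := \{a\in A\colon n-2a\in A\}, $$
and for $0\le j\le k$ we denote by $t_j$ the sum of the $j$ smallest elements
of $A$.

\begin{lemma}\label{l:identity}
If $n$ is regular and $j:=A(n)$, then
  $$ \big(j+|D(n)|\big)\,n = 3t_j+3\sum_{a\in D(n)}a. $$
\end{lemma}

\begin{proof}
Let $\rho(m)$ be the number of ordered pairs of elements of $A$ with sum $m$.
Consider all ordered triples of elements of $A$ with sum $n$. By symmetry,
the three coordinates have the same total over these triples. Sorting the
triples by their first coordinate, we obtain
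\begin{equation}\label{e:symmetry}
  \sum_{b\in A,\ b\le n}(3b-n)\,\rho(n-b) = 0.
\end{equation}
Since $n$ is regular, $\rho(n-b)=1$ if $b=n-2a$ for some $a\in D(n)$, and
$\rho(n-b)=2$ for all other $b$ in the sum. In the former case
$3b-n=2(n-3a)$. Thus \eqref{e:symmetry} reads
  $$ 2(3t_j-jn) - 2\sum_{a\in D(n)}(n-3a) = 0, $$
which is the assertion.
\end{proof}

\begin{remark}
Identity \eqref{e:symmetry} is the classical recurrence for the coefficients
of a power series $g=f^2$, obtained from $2f'g=fg'$.
\end{remark}

\begin{lemma}\label{l:few}
The number of regular integers $n$ with $|D(n)|\le1$ is $O(N^{4/5})$.
\end{lemma}

\begin{proof}
If $A(n)=0$, then $n\in Z$. If $A(n)=j\ge1$ and $D(n)$ is empty, then
$n=3t_j/j$ by Lemma~\ref{l:identity}. These two cases account for at most
$|Z|+k$ integers.

If $A(n)=j\ge1$ and $D(n)=\{a\}$, then $(j+1)n=3(t_j+a)$. Hence $n$ is
determined by $j$ and $a$, and $a$ belongs to the set
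  $$ Y_j := \{a\in A\cap[0,X]\colon\ j+1\ \text{divides}\ 3(t_j+a)\}. $$
It thus suffices to bound $\sum_{j=1}^k|Y_j|$. If two distinct elements
$a,a'$ lie in $Y_j$, then $j+1$ divides $3(a-a')$. By the divisor bound
$\tau(m)\ll_\varepsilon m^\varepsilon$ \cite[Theorem~315]{HW}, for given $a$
and $a'$ this happens for $O(N^{1/10})$ values of $j$. It follows that
  $$ \sum_{j=1}^k|Y_j|\big(|Y_j|-1\big) = O(k^2N^{1/10}). $$
The Cauchy--Schwarz inequality and \eqref{e:Zk} now give
  $$ \sum_{j=1}^k|Y_j| \le k+\sum_{j=1}^k\big(|Y_j|-1\big)^+
                    = k+O(k^{3/2}N^{1/20}) = O(N^{4/5}), $$
as required.
\end{proof}

\begin{lemma}\label{l:many}
The number of regular integers $n$ with $|D(n)|\ge2$ is at most
$\frac56X+1$.
\end{lemma}

\begin{proof}
The sum of $|D(n)|$ over all regular $n$ is the number of ordered pairs
$(a,b)\in A\times A$ for which $2a+b$ is regular. For such a pair,
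$m:=a+b=(2a+b)-a$ is a unique sum lying in $[0,X]$. Each value of $m$
therefore comes from at most two pairs, namely $(a,b)$ and $(b,a)$. If it
comes from two, then adding the inequalities $2a+b\le X$ and $a+2b\le X$ shows
that $m\le\frac23X$. The total number of pairs is consequently at most
$(X+1)+(\frac23X+1)$, and the assertion follows.
\end{proof}

By Lemmas \ref{l:few} and \ref{l:many}, at least $\frac16X-O(N^{4/5})$
integers in $[0,X]$ are not regular. Hence, by \eqref{e:Zk},
  $$ \frac N{12}-O(N^{4/5}) \le k|Z|
         \le \frac1{18}\Big(\sqrt2+\frac1{18}\Big)N+O(\sqrt N). $$
Since $\sqrt2+\frac1{18}<\frac32$, this is impossible for large $N$, and
Theorem~\ref{t:unique} is proved.

\end{document}
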